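\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Truncated Lecture Hall Theorems by Rotating a Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel and Savage obtained the $(u,v,q)$-generating functions of truncated
lecture hall partitions and truncated anti-lecture hall compositions from two
$q$-Chu--Vandermonde summations. We prove both theorems with no summation
formula. Each family is encoded by words $w$ carrying the statistic
\[
\sum_{i<j}\min(w_i,w_j+1).
\]
Lowering the first letter by $2$ and moving it to the end changes this
statistic by a constant, and the product formulas follow one factor at a time.
We also give short proofs of the odd/even refinements and of the
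characterization of truncated lecture hall partitions by odd parts.
\end{abstract}

\maketitle

\section{Introduction}

For an integer sequence $\la=(\la_1,\ldots,\la_k)$, let $|\la|$ be the sum of
its entries and $o(\la)$ the number of odd entries. We write
$\NN=\{0,1,2,\ldots\}$, $(a;q)_k=(1-a)(1-aq)\cdots(1-aq^{k-1})$, and
$\qb{n}{k}=(q^{n-k+1};q)_k/(q;q)_k$. This Gaussian polynomial counts the
partitions in a $k\times(n-k)$ box.

Let $n\ge k\ge0$. The set $L_{n,k}$ of {\em truncated lecture hall partitions}
consists of the integer sequences with
\[
\frac{\la_1}{n}\ge\frac{\la_2}{n-1}\ge\cdots\ge\frac{\la_k}{n-k+1}\ge0,
\]
and $\bar L_{n,k}$ is the subset in which all $k$ parts are positive. The set
$A_{n,k}$ of {\em truncated anti-lecture hall compositions} is defined by
\[
\frac{\la_1}{n-k+1}\ge\frac{\la_2}{n-k+2}\ge\cdots\ge\frac{\la_k}{n}\ge0.
\]
In either case, $\lceil\la\rceil$ and $\lfloor\la\rfloor$ are the sequences of
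ceilings and floors of the displayed fractions.

Bousquet-M\'elou and Eriksson \cite{BME1} discovered that $L_{n,n}$ has
generating function $1/(q;q^2)_n$, and in \cite{BME3} they refined this by the
statistics $|\lceil\la\rceil|$ and $o(\lceil\la\rceil)$. Corteel and Savage
treated $A_{n,n}$ in \cite{CS1}. In \cite{CS2} they extended both results to
all $k$, as follows.

\medskip\noindent
{\bf The Refined Truncated Lecture Hall Theorem \cite{CS2}:}
\begin{equation}\label{tlh}
\sum_{\la\in L_{n,k}}q^{|\la|}u^{|\lceil\la\rceil|}v^{o(\lceil\la\rceil)}
=\sum_{\ell=0}^k(uv)^\ell q^{\binom{\ell+1}{2}}\qb{n}{\ell}
\frac{(-(u/v)q^{n-\ell+1};q)_\ell}{(u^2q^{2n-\ell+1};q)_\ell}.
\end{equation}

\noindent
{\bf The Refined Truncated Anti-Lecture Hall Theorem \cite{CS2}:}
\begin{equation}\label{talh}
\sum_{\la\in A_{n,k}}q^{|\la|}u^{|\lfloor\la\rfloor|}v^{o(\lfloor\la\rfloor)}
=\qb{n}{k}\frac{(-uvq^{n-k+1};q)_k}{(u^2q^{2(n-k+1)};q)_k}.
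\end{equation}

The proof in \cite{CS2} derives, for each untruncated family, a recurrence
with $n+1$ terms and solves it by a $q$-Chu--Vandermonde summation. Corteel,
Lee and Savage \cite{CLS1} found other recurrences for the truncated objects,
which are solved by the same summations. The recurrences of \cite{CLS2} were
solved in \cite{ACS} using finite corollaries of a $q$-analog of Gauss's second
theorem. Corteel and Kim \cite{CK} connected the products above with the little
$q$-Jacobi polynomials, and this connection is rederived in \cite{CJKK} by
means of weighted paths. For $L_{n,n}$ there are also bijective proofs, among
them Yee's \cite{Yee} and the abacus proof of Bradford et al.\ \cite{abacus}.
See \cite{Sav} for a survey.

In Section 2 we give a complete proof of (\ref{tlh}) and (\ref{talh}). It has
two steps, each done once for both families: we pass from sequences to words,
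and we rotate the words. The resulting recurrence has first order and its
coefficients are the factors of the product, so there is nothing to guess and
no series to sum.

The passage to words uses known ideas. Splitting each part into a quotient and
a remainder comes from \cite{BME3,CS2}, and the insertion we use is the usual
proof of MacMahon's formula for inversions of multiset permutations \cite{Mac}.
For $k=n$, Bright and Savage \cite{BS} already encoded both families by lattice
points and explained in this way the reciprocity between them. Our contribution
is the rotation argument of Proposition \ref{rotate}, which we have not found
in the literature on these objects. The closest device we know is the first
spiral shifting operator of Huang and Jiang \cite{HJ}, a rotation with a shift
by $1$, which they use with a related statistic to count submodules. The
induction in \cite{abacus} also changes one ceiling by $2$, by moving a bead.

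The remaining sections are independent of Section 2 and treat the other
theorems of \cite{CS2} on truncated objects. Let $\la_o=(\la_1,\la_3,\ldots)$
and $\la_e=(\la_2,\la_4,\ldots)$, and write $\bar L_{n,k}(x,y)$ and
$A_{n,k}(x,y)$ for the sums of $x^{|\la_o|}y^{|\la_e|}$ over the two sets.

\medskip\noindent
{\bf The Odd/Even Truncated Theorems \cite{CS2}:}
With $q=xy$ and $j=\lfloor k/2\rfloor$,
\begin{align}
\bar L_{n,k}(x,y)&=\qb{n-k+j}{j}
\frac{(xq^j)^{k-j}}{(x;q)_{k-j}\,(xq^{n-j};q)_j},\label{oeL}\\
A_{n,k}(x,y)&=\qb{n}{j}
\frac{1}{(x;q)_{k-j}\,(yq^{n-k+1};q)_j}.\label{oeA}
\end{align}
Formula (\ref{oeA}) holds also for $n=k-1\ge0$, where the first inequality
defining $A_{n,k}$ is read as $\la_1\ge0$.

\medskip
In Section 3 we prove these with the reflection of \cite{BME1}, as Corteel and
Savage did. Their case analysis on the last part is replaced by a single step
that serves both families. In Section 4 we deduce from (\ref{oeL}) the
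description of $L_{n,k}$ by partitions into odd parts.

\section{The Refined Theorems for Truncated Objects}

Throughout this section $m=n-k$. For a word $w=(w_1,\ldots,w_k)\in\ZZ^k$, let
\[
\sigma(w)\triangleq\sum_{i<j}\min(w_i,w_j+1).
\]

\subsection{Rotating a Word}

The following sum is a power series in $u$ whose coefficients are polynomials
in $v$ and $q$.

\begin{proposition}\label{rotate}
For $k\ge0$,
\[
W_k(u,v,q)\triangleq\sum_{w\in\NN^k}u^{|w|}v^{o(w)}q^{\sigma(w)}
=\frac{(-uv;q)_k}{(u^2;q)_k}.
\]
\end{proposition}

\noindent{\bf Proof.}
We have $W_0=1$. Let $k\ge1$ and write $w=(a,w')$ with $w'\in\NN^{k-1}$.

If $a$ is $0$ or $1$, delete it. Since $\min(a,b+1)=a$ for every $b\in\NN$,
these words contribute $(1+uvq^{k-1})W_{k-1}$.

If $a\ge2$, replace $w$ by $(w',a-2)$. This is a bijection onto $\NN^k$ that
lowers $|w|$ by $2$ and preserves $o(w)$. It lowers $\sigma(w)$ by $k-1$,
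because for each letter $b$ of $w'$,
\[
\min(a,b+1)=1+\min(b,(a-2)+1).
\]
These words therefore contribute $u^2q^{k-1}W_k$. Adding the two cases gives
\[
(1-u^2q^{k-1})\,W_k=(1+uvq^{k-1})\,W_{k-1},
\]
and the product follows. \hfill$\Box$

\subsection{From Sequences to Words}

Let $Z_{n,k}$ be the set of integer sequences $\alpha$, of any signs, with
\[
\frac{\alpha_1}{m+1}\ge\frac{\alpha_2}{m+2}\ge\cdots\ge\frac{\alpha_k}{n}.
\]
The sequence $\lfloor\alpha\rfloor$ of floors of these fractions is
nonincreasing.

\begin{proposition}\label{encode}
For every nonincreasing $\mu\in\ZZ^k$,
\[
\sum_{\substack{\alpha\in Z_{n,k}\\ \lfloor\alpha\rfloor=\mu}}q^{|\alpha|}
=\qb{n}{k}\sum_{w}q^{(m+1)|w|+\sigma(w)},
\]
where $w$ runs over the distinct rearrangements of $\mu$.
\end{proposition}

\noindent{\bf Proof.}
Write $\alpha_i=(m+i)\mu_i+r_i$ with $0\le r_i<m+i$. The inequality between
$\alpha_i$ and $\alpha_{i+1}$ is automatic if $\mu_i>\mu_{i+1}$. If
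$\mu_i=\mu_{i+1}$, it reads $r_i\ge r_{i+1}-r_{i+1}/(m+i+1)$, which for
integers in this range means $r_i\ge r_{i+1}$.

Start from a row of $m$ symbols $\infty$ and insert $\mu_1,\ldots,\mu_k$ in
turn, placing $\mu_i$ with exactly $r_i$ symbols to its left. The condition on
the $r_i$ says that a repeated letter goes to the left of its earlier copies.
So every arrangement of the $n$ symbols arises exactly once: to undo a step,
remove the leftmost smallest letter. Moreover, $r_i$ is the number of strictly
larger symbols to the left of the letter $\mu_i$ in the final row.

Let $w$ be the word formed by the finite letters, and let $t$ count the pairs
in which an $\infty$ precedes a finite letter. Then
\[
\sum_i r_i=t+\#\{i<j: w_i>w_j\},\qquad
\sum_i(i-1)\mu_i=\sum_{i<j}\min(w_i,w_j).
\]
Now $\min(a,b+1)$ equals $\min(a,b)+1$ if $a>b$, and $\min(a,b)$ otherwise.
Hence
\[
|\alpha|=(m+1)|w|+\sigma(w)+t.
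\]
For fixed $w$, the numbers of $\infty$'s preceding its $k$ letters form an
arbitrary partition in a $k\times m$ box, so $q^t$ sums to $\qb{n}{k}$.
\hfill$\Box$

\medskip
For example, if $n=5$ and $\alpha=(8,9,3)$, then $\mu=(2,2,0)$ and
$r=(2,1,3)$. The final row is $\infty\,2\,\infty\,0\,2$. Thus $w=(2,0,2)$,
$\sigma(w)=3$, $t=5$, and $|\alpha|=3\cdot4+3+5$.

\subsection{Truncated Anti-Lecture Hall Compositions}

These correspond to the words with nonnegative letters.

\begin{theorem}
{\rm (The Refined Truncated Anti-Lecture Hall Theorem)}
Identity {\rm (\ref{talh})} holds for $n\ge k\ge0$.
\end{theorem}

\noindent{\bf Proof.}
The set $A_{n,k}$ consists of the $\alpha\in Z_{n,k}$ with
$\lfloor\alpha\rfloor\in\NN^k$. Multiply Proposition \ref{encode} by
$u^{|\mu|}v^{o(\mu)}$ and sum over $\mu$. The left side of (\ref{talh}) becomes
$\qb{n}{k}W_k(uq^{m+1},v,q)$, which is the right side by Proposition
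\ref{rotate}. \hfill$\Box$

\subsection{Truncated Lecture Hall Partitions}

Those with positive parts correspond to the words with negative letters.

\begin{theorem}
{\rm (The Refined Truncated Lecture Hall Theorem)}
For $n\ge k\ge0$,
\begin{equation}\label{tlhbar}
\sum_{\la\in\bar L_{n,k}}q^{|\la|}u^{|\lceil\la\rceil|}v^{o(\lceil\la\rceil)}
=(uv)^kq^{\binom{k+1}{2}}\qb{n}{k}
\frac{(-(u/v)q^{n-k+1};q)_k}{(u^2q^{2n-k+1};q)_k}.
\end{equation}
Consequently {\rm (\ref{tlh})} holds.
\end{theorem}

\noindent{\bf Proof.}
The map $\la\mapsto\alpha=(-\la_k,\ldots,-\la_1)$ identifies $\bar L_{n,k}$
with the set of $\alpha\in Z_{n,k}$ whose floors are all negative. These floors
are the negatives of the entries of $\lceil\la\rceil$. Write each word with
negative letters as $\tilde w=(-1-w_k,\ldots,-1-w_1)$ with $w\in\NN^k$. Then
$|\lceil\la\rceil|=|w|+k$, $o(\lceil\la\rceil)=k-o(w)$, and
\[
-\sigma(\tilde w)=\sum_{i<j}\max(w_i,w_j+1)=(k-1)|w|+\binom k2-\sigma(w).
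\]
It follows that
\[
-(m+1)|\tilde w|-\sigma(\tilde w)=mk+\binom{k+1}{2}+n|w|-\sigma(w).
\]
Apply Proposition \ref{encode} with $1/q$ in place of $q$. Taking complements
in the box gives $q^{mk}\genfrac{[}{]}{0pt}{}{n}{k}_{1/q}=\qb{n}{k}$, so the
left side of (\ref{tlhbar}) equals
\[
(uv)^kq^{\binom{k+1}{2}}\qb{n}{k}\,W_k(uq^n,1/v,1/q).
\]
Proposition \ref{rotate} now gives (\ref{tlhbar}). Finally, deleting the zero
parts identifies $L_{n,k}$ with the disjoint union of
$\bar L_{n,0},\ldots,\bar L_{n,k}$, and this yields (\ref{tlh}). \hfill$\Box$

\medskip
\noindent{\bf Remark.}
Adding $(n,n-1,\ldots,1)$ maps $L_{n,n}$ onto $\bar L_{n,n}$ and raises each
ceiling by one. So the case $k=n$ of (\ref{tlhbar}) also gives the product
$(-uvq;q)_n/(u^2q^{n+1};q)_n$ of \cite{BME3} for $L_{n,n}$.

\section{The Odd/Even Theorems for Truncated Objects}

From now on $q=xy$, and $\bar L_{n,k}$ and $A_{n,k}$ also denote the series in
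$x$ and $y$. We set $\bar L_{n-1,n}=0$. For a series $F$, let
$F^*=F(x^2y,1/x)$. This substitution fixes $q$ and sends $x$ to $xq$ and $y$ to
$y/q$. It permutes the Laurent monomials, so for Laurent polynomials $D$ and
$N$ the identities $DF=N$ and $D^*F^*=N^*$ are equivalent. We may therefore
apply it, or its inverse, to rational generating functions.

\begin{proposition}\label{reflect}
Let $k\ge1$. For $n\ge k$ and $n\ge k-1$ respectively,
\begin{align*}
\bar L_{n,k}&=\frac{x}{1-x}\bar L_{n-1,k-1}^*, &
A_{n,k}&=\frac{1}{1-x}A_{n,k-1}^* && (k\text{ odd}),\\
\bar L_{n,k}&=\bar L_{n-1,k}^*+\frac{1}{1-x}\bar L_{n-1,k-1}^*, &
A_{n,k}&=A_{n+1,k}^*+\frac{x}{1-x}A_{n,k-1}^* && (k\text{ even}).
\end{align*}
\end{proposition}

\noindent{\bf Proof.}
Take $a_i=n+1-i$ and $\delta=1$ for the first family, and $a_i=n-k+i$ and
$\delta=0$ for the second. In both cases we are counting the {\em chains} on
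$a_1,\ldots,a_k$, meaning the integer sequences with $\la_i\ge\delta$ and
$a_{i+1}\la_i\ge a_i\la_{i+1}$.

Fix the parts of even index. For even $i\le k$, put
\[
p_i=\left\lceil\frac{a_{i-1}\la_i}{a_i}\right\rceil\ge\delta,\qquad
h_i=\left\lfloor\frac{a_{i+1}\la_i}{a_i}\right\rfloor\ge0,
\]
and put $p_{k+1}=\delta$ if $k$ is odd. Since $a_{i-1}+a_{i+1}=2a_i$, we have
$p_i+h_i=2\la_i$. The parts of odd index are subject only to $\la_1\ge p_2$
and to $p_{i+2}\le\la_{i+1}\le h_i$ for even $i<k$.

Record $s=\la_1-p_2$, delete $\la_1$, and reflect each other part of odd index
in its interval, replacing $\la_{i+1}$ by $p_{i+2}+h_i-\la_{i+1}$. This is a
bijection onto the pairs $(\nu,s)$ with $\nu$ a chain on $a_2,\ldots,a_k$ and
$s\in\NN$. We have $|\la_e|=|\nu_o|$, and summing $p_i+h_i=2\la_i$ gives
\[
|\la_o|+|\nu_e|=2|\nu_o|+
\begin{cases}s+\delta&\text{if $k$ is odd},\\
s-h_k&\text{if $k$ is even}.\end{cases}
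\]
For odd $k$, the weight of $\la$ is thus $x^{s+\delta}$ times the starred
weight of $\nu$, and we sum over $s$.

For even $k$, append $t=h_k-s$ to $\nu$. The weight of $\la$ is then the
starred weight of $(\nu,t)$, and $t$ runs over all integers $t\le h_k$. The
sequences $(\nu,t)$ with $t\ge\delta$ are exactly the chains on
$a_2,\ldots,a_{k+1}$, which give the first term. Every $t<\delta$ occurs for
every $\nu$, and $\sum_{t<\delta}x^{-t}=x^{1-\delta}/(1-x)$ gives the second
term. \hfill$\Box$

\medskip
It remains to check the recurrences, which we do essentially as in \cite{CS2}.
We need the two Pascal rules
\begin{equation}\label{pascal}
\qb{N}{j}=q^j\qb{N-1}{j}+\qb{N-1}{j-1}=\qb{N-1}{j}+q^{N-j}\qb{N-1}{j-1}.
\end{equation}

\begin{theorem}\label{oddeven}
{\rm (The Odd/Even Truncated Theorems)}
Formulas {\rm (\ref{oeL})} and {\rm (\ref{oeA})} hold.
\end{theorem}

\noindent{\bf Proof.}
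Both formulas give $1$ for $k=0$. For odd $k$ they satisfy the recurrences of
Proposition \ref{reflect} factor by factor, since
$(1-x)(xq;q)_j=(x;q)_{j+1}$. For $k=2j>0$, after clearing denominators, the two
recurrences become
\begin{align*}
(1-xq^j)\qb{n-j}{j}&=q^j(1-x)\qb{n-j-1}{j}+(1-xq^{n-j})\qb{n-j-1}{j-1},\\
(1-xq^j)\qb{n}{j}&=(1-x)\qb{n+1}{j}+(x-q^{n+1-j})\qb{n}{j-1}.
\end{align*}
In each line, the coefficients of $x^0$ and $x^1$ are the two rules
(\ref{pascal}).

Now (\ref{oeL}) follows by induction on $n$, because its right side vanishes
when $k$ is even and $n=k-1$. For (\ref{oeA}), we use induction on $k$. When
$k=2j$, the recurrence determines $A_{n+1,k}$ from $A_{n,k}$ and $A_{n,k-1}$,
so only $n=k-1$ needs checking. There $\la_1\ge0$ is free, and
\[
A_{k-1,k}(x,y)=\frac{A_{k-1,k-1}(y,x)}{1-x}
=\qb{2j-1}{j}\frac{1}{(x;q)_j(y;q)_j},
\]
as required. \hfill$\Box$

\medskip
The odd/even generating function of $L_{n,k}$ is the sum of
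$\bar L_{n,0},\ldots,\bar L_{n,k}$.

\section{Characterization by Odd Parts}

The next theorem is proved in \cite{CS2} by a computation with sums of Gaussian
polynomials, and in \cite{SY} by a bijection. It can be read from (\ref{oeL})
by a dissection of Durfee type.

\begin{theorem}
{\rm (Characterization of Truncated Lecture Hall Partitions)}
Let $R_{n,k}$ be the set of partitions into odd parts less than $2n$ having at
most $\lfloor k/2\rfloor$ parts in the interval
$[\,2\lceil k/2\rceil+1,\ 2(n-\lfloor k/2\rfloor)-1\,]$. For $n\ge k\ge0$, the
sets $L_{n,k}$ and $R_{n,k}$ contain equally many partitions of each integer.
\end{theorem}

\noindent{\bf Proof.}
Give the part $2i+1$ the {\em level} $i$ and the weight $xq^i=x^{i+1}y^i$. The
set $R_{n,0}$ contains only the empty partition, and
$R_{n,k-1}\subseteq R_{n,k}$. We show that $R_{n,k}\setminus R_{n,k-1}$ has
generating function (\ref{oeL}). Summing over $k$ and setting $x=y$ then
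finishes the proof.

If $k=2j$, a partition in this difference has at least $j$ parts with levels in
$[j,n-j]$ and at most $j$ with levels in $[j,n-j-1]$. Remove the $j$ smallest
parts with levels in $[j,n-j]$. They are arbitrary in that range, so they
contribute $(xq^j)^j\qb{n-j}{j}$.

If $k=2j+1$, it has at least $j+1$ parts with levels in $[j,n-j-1]$ and at most
$j$ with levels in $[j+1,n-j-1]$. Remove the $j+1$ largest parts with levels in
$[j,n-j-1]$. The smallest of them has level $j$ and the others are arbitrary in
that range, so they contribute $(xq^j)^{j+1}\qb{n-j-1}{j}$.

In both cases what remains is an arbitrary partition with levels in
$[0,k-j-1]\cup[n-j,n-1]$, and this accounts for the denominator of (\ref{oeL}).
\hfill$\Box$

\section{Conclusion}

The proof in Section 2 explains each factor of (\ref{talh}) and
(\ref{tlhbar}). Rotate a word until its first letter is $0$ or $1$, delete that
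letter, and repeat until nothing is left. At each length, the number of
rotations accounts for one factor of the denominator and the deleted letter for
one factor of the numerator. The Gaussian polynomial records the positions of
the $\infty$'s, which take no part in the rotation. We do not know how to
follow $|\la_o|$ and $|\la_e|$ through this procedure, which is why Section 3
still relies on reflections.

\end{document}
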